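# Operadic categories model ∞-operads

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Batanin and Markl's operadic categories, with their original strict definition and no added structure, are a model for ∞-operads. Their category carries a left proper combinatorial model structure, Quillen equivalent to dendroidal sets. The ∞-operad presented by an operadic category is the derived symmetrisation of its terminal operad. Unary operadic categories likewise model ∞-categories. We also show that homotopy-coherent operads over any operadic category can be rectified.

## 1. Introduction

An operadic category [BM] is an ordinary category whose morphisms have abstract fibres. Each one specifies a kind of operad. We determine how much homotopy theory these set-level objects can express.

### Previous results

Lack [La] characterised operadic categories by skew monoidal structures. Garner, Kock and Weber [GKW] characterised them by décalage, and identified the unary ones with the simplicial sets whose décalage is the nerve of a category (see also [H]). Batanin, Kock and Weber [BKW] extended the simplicial description to all operadic categories. These results describe the ordinary category $\mathrm{OpCat}$. The outlook of [BKW] proposes a space-valued generalisation, with ∞-operads as a source of examples.

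The existing general comparisons with operads are at the level of sets. Batanin and Markl compare operadic categories with Feynman categories [BM2], and Pavlova [P] shows that coloured operads in sets form a reflective subcategory of $\mathrm{OpCat}$. Homotopical results are known for special families. Batanin [Bat] obtains $E_n$ by symmetrising a cofibrant contractible $n$-operad, and Barwick [Bar] develops coherent operads over operator categories.

In a different direction, Arakawa, Carmona and Pratali [ACP] prove that operads equipped with a class of unary operations to be inverted model ∞-operads. This extends a theorem of Barwick and Kan [BK].

### New results

Section 2 defines a functor $\mathbb L\colon \mathrm{OpCat}\to \mathrm{Op}_\infty$. Informally, $\mathbb L O$ has a generating operation for each object of $O$. Each morphism $Y\to X$ gives a homotopy from $Y$ to the composite of $X$ with the fibres, and longer chains give higher homotopies. Let $W$ be the class of operadic functors inverted by $\mathbb L$.

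**Theorem A.** *The functor $\mathbb L$ induces an equivalence of ∞-categories $\mathrm{OpCat}[W^{-1}]\simeq \mathrm{Op}_\infty$.*

**Theorem B.** *There is a left proper combinatorial model structure on $\mathrm{OpCat}$ with weak equivalences $W$. Its cofibrations are generated by explicit inclusions of finite operadic categories. It is connected by zigzags of Quillen equivalences to dendroidal sets and to simplicial coloured operads.*

**Theorem C.** *Let $O$ be any operadic category.*

1. *Let $P$ be a simplicial $O$-operad that is degreewise a retract of a free one, with every $P(X)$ weakly contractible. Then the symmetrisation of $P$ presents $\mathbb LO$.*
2. *Simplicial $O$-operads, localised at the objectwise weak equivalences, are equivalent to homotopy-coherent $O$-operads (Definition 7.2).*

Thus every ∞-operad is the derived symmetrisation of a terminal operad, as $E_n$ is in Batanin's theorem.

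**Corollary D.** *Unary operadic categories form a model category presenting $\mathrm{Cat}_\infty$. Operadic categories over the category $\Delta_+$ of finite ordinals and monotone maps form a model category presenting non-symmetric ∞-operads.*

Theorem A is an operadic analogue of the Quillen–Illusie theorem that categories model spaces [I], and its proof adapts the category of simplices. Theorem B is the analogue of Thomason's theorem [T], and uses his twice subdivided cells. The main difficulty is that gluing operadic categories creates new composites, which need new fibres, which create further composites. Section 5 deals with this. We also use the pairing technique for anodyne maps, as in [M].

## 2. Definitions

### Operadic categories

Let $\mathbb F$ be the category of the sets $\{1,\dots,n\}$, $n\ge0$, and all maps. For a map $Z\to X$ in $\mathbb F$ and $x\in X$, let $Z|_x$ be the preimage of $x$, renumbered monotonically. We suppress the renumbering of elements.

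An *operadic category* is a small category $O$ with the following data:

- a chosen terminal object, called *trivial*, in each connected component;
- a cardinality functor $|{-}|\colon O\to\mathbb F$;
- for each object $X$ and each $x\in|X|$, a *fibre functor* $O/X\to O$, written $Z\mapsto Z|_x$.

The axioms, numbered as in [GKW], are:

- **(A1)** Trivial objects have cardinality $1$.
- **(A2)** The fibres $X|_x$ of an identity are trivial.
- **(A3)** Cardinality commutes with the fibre functors.
- **(A4)** Over a trivial object, $Z|_1=Z$ as functors of $Z$.
- **(A5)** If $f\colon Y\to X$ and $|f|(y)=x$, then $(Z|_x)|_y=Z|_y$ as functors of $Z\in O/Y$. On the left, $Z|_x$ lies over $Y|_x$.

Operadic functors preserve all this structure strictly. We call $O$ *unary* if all its objects have cardinality $1$. The definition is finitary and essentially algebraic. Hence $\mathrm{OpCat}$ is locally finitely presentable, and filtered colimits are computed on objects and morphisms.

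A *quasi-identity* is a morphism whose cardinality is an identity and whose fibres are trivial.

**Lemma 2.1.** *If $X\to X'$ is a quasi-identity, the fibre functors of $X$ and $X'$ agree on $O/X$. Quasi-identities are closed under composition and under fibre functors.*

*Proof.* For the first claim, apply (A5) to $X\to X'$ and then (A4). Closure under composition follows. Closure under fibre functors follows from (A3) and (A5). ∎

### Trees and ∞-operads

A *tree* of height $n$ is a chain $A=(A_0\to\dots\to A_n=1)$ in $\mathbb F$. Its *edges* of level $j$ are the pairs $(j,a)$ with $a\in A_j$. The tree of height $0$ is $\eta$, and trees of height $1$ are *corollas*. For a monotone map $\theta\colon[m]\to[n]$ and $a\in A_{\theta(m)}$, put
$$(\theta,a)^*A=(A_{\theta(0)}|_a\to\dots\to A_{\theta(m)}|_a).$$

Let $\mathbb T$ be the category of trees in which a map $B\to A$ is a pair $(\theta,a)$ with $B=(\theta,a)^*A$. Replacing this equality by a specified isomorphism of chains gives a larger category $\mathbb T_\Sigma$, which is the category $\Delta^1_{\mathbb F}$ of [CHH]. Write $\iota\colon\mathbb T\to\mathbb T_\Sigma$ for the inclusion.

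We write $\mathrm{PSh}$ for presheaves of sets and $\mathcal P$ for presheaves of spaces, and identify trees with representables. For a simplicial set or space $K$, let $\bar K$ be its pullback along the height functor $\mathbb T\to\Delta$. For $A$ of height $n$ and $K\to\Delta^n$, put
$$A[K]=A\times_{\bar\Delta^n}\bar K .$$
The spine of $\Delta^n$ gives the *Segal core* of $A$, which is its corollas glued along edges. For $0<k<n$ we call $A[\Lambda^n_k]\to A$ an *inner horn*. Transfinite composites of pushouts of inner horns are *inner anodyne*. Let $J^k$ be the nerve of the contractible groupoid on $\{0,\dots,k\}$, and put $J=J^1$.

We use Barwick's model of ∞-operads. Thus $\mathrm{Op}_\infty$ is the localisation of $\mathcal P(\mathbb T_\Sigma)$ at the images under $\iota_!$ of the Segal core inclusions and of $\eta\times\bar J\to\eta$. By [CHH, Theorem 1.1], together with [Bar, CM], it is equivalent to Lurie's model, to dendroidal sets and to simplicial operads.

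Let $\mathbb L\colon\mathcal P(\mathbb T)\to\mathrm{Op}_\infty$ be $\iota_!$ followed by localisation. It preserves colimits. Maps of presheaves that become invertible in $\mathrm{Op}_\infty$ are called *weak equivalences*. Recall that coproducts, filtered colimits and pushouts along monomorphisms in $\mathrm{PSh}(\mathbb T)$ remain colimits in $\mathcal P(\mathbb T)$.

**Lemma 2.2.** *An inner horn of $A$ lies in the strongly saturated class of $\mathcal P(\mathbb T)/A$ generated by Segal core inclusions. In particular, inner anodyne maps are weak equivalences. Every projection $X\times\bar J^k\to X$ is a weak equivalence.*

*Proof.* The functor $A[-]\colon\mathcal P(\Delta)/\Delta^n\to\mathcal P(\mathbb T)/A$ preserves colimits. It takes $\theta\colon\Delta^m\to\Delta^n$ to $\coprod_a(\theta,a)^*A$. Hence it takes spine inclusions over $\Delta^n$ to coproducts of Segal core inclusions. It takes $J\to\Delta^0$ over $\Delta^n$ to a coproduct of copies of $\eta\times\bar J\to\eta$.

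Since $\Delta^n$ is a complete Segal space, an object over it is Segal, or complete Segal, exactly when it is local in the slice for the corresponding maps. These maps therefore generate the Segal, respectively complete Segal, equivalences over $\Delta^n$.

Now $\Lambda^n_k\to\Delta^n$ is a Segal equivalence [JT], and $\Delta^n\times J^k\to\Delta^n$ is a complete Segal equivalence [R]. This proves the first claim, and the last claim for representable $X$. The general case follows by colimits. ∎

### The nerve

Let $NO(A)$ be the set of chains $X_0\to\dots\to X_n$ in $O$ with cardinality $A$ and with $X_n$ trivial. We call these *cells*, of dimension $n$. The axioms make $NO$ a presheaf on $\mathbb T$, with
$$(\theta,a)^*X_\bullet=(X_{\theta(0)}|_a\to\dots\to X_{\theta(m)}|_a).$$
For unary $O$ this is the "undecking" of [GKW]. **We define $\mathbb LO=\mathbb L(NO)$.**

A cell colours the edge $(j,a)$ by the trivial object $X_j|_a$. Its faces are the $d_i$ for $i<n$, which delete $X_i$, and the *top faces*, which delete $X_n$ and take fibres at some $a\in|X_{n-1}|$. Every cell is uniquely a degeneracy of a nondegenerate one, obtained by removing identity morphisms.

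## 3. Tools

**Lemma 3.1 (Pairing).** *Let $M\subset NO$ be a subpresheaf. Suppose the nondegenerate cells outside $M$ are partitioned into pairs $(\sigma,d_k\sigma)$, where $0<k<\dim\sigma$ and $k$ may depend on $\sigma$. Call $\sigma$ the upper cell of its pair.*

*Suppose the upper cells have ranks in a well-ordered set, and every face of $\sigma$ other than $d_k$ lies in the subpresheaf generated by $M$ and the upper cells of smaller rank. Then $M\to NO$ is inner anodyne.*

*Proof.* The elements of a tree $A$ outside $A[\Lambda^n_k]$ are exactly the degeneracies of the identity and of $d_k$. Attach the upper cells along their horns in order of rank. By induction, each attachment adds exactly $\sigma$, $d_k\sigma$ and their degeneracies, none of which was present before. ∎

Say that $O$ is *free on* a set $\mathcal G$ of nontrivial objects if the following hold.

- There is no morphism from a trivial object to a nontrivial one.
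- Each nontrivial $Y$ has exactly one morphism $\gamma_Y$ with target in $\mathcal G$.
- There is a function $\ell\colon\operatorname{ob}O\to\mathbb N$ such that $\ell(X)\le\ell(Y)$ for every $Y\to X$, and every fibre of $\gamma_Y$ has $\ell<\ell(Y)$.

**Lemma 3.2 (Freeness).** *Let $O$ be free on $\mathcal G$. Let $M\subset NO$ be obtained from the trivial objects by attaching one corolla for each element of $\mathcal G$. Then $M\to NO$ is inner anodyne.*

*Consequently, an operadic functor between free operadic categories that induces bijections on trivial objects and on generators is a weak equivalence.*

*Proof.* A nondegenerate cell of positive dimension has the form $X_0\to\dots\to X_{n-1}\to u$ with all $X_i$ nontrivial. Call it upper if $n\ge2$ and $X_{n-1}\in\mathcal G$. Then $d_{n-1}$ is a bijection from the upper cells to the nondegenerate cells whose last nontrivial object is not in $\mathcal G$. Its inverse inserts $\gamma$.

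Rank the upper cells lexicographically by $(\ell(X_0),n)$. For $i<n-1$, the face $d_i$ is, up to degeneracy, in $M$ or an upper cell of smaller rank. A top face begins with a fibre of $\gamma_{X_0}$. So, up to degeneracy, it is in $M$ or belongs to a pair of smaller rank. Apply Lemma 3.1. ∎

### The operadic categories $A\langle K\rangle$

For a poset $K$, let $D_j(K)$ be $\{0<\dots<j-1\}\times K$ with a terminal object $*$ adjoined.

For a tree $A$, define $A\langle K\rangle$ to have one component $D_j(K)$ for each edge $e=(j,a)$. Write its objects as $(e;t)$ with $t\in D_j(K)$. The object $(e;*)$ is trivial, and $(e;i,k)$ has cardinality $A_i|_a$. The fibre of $(e;i',k')\to(e;i,k)$ at $b\in A_i|_a$ is
$$((i,b);i',k')\quad\text{if } i'<i,\qquad\qquad ((i,b);*)\quad\text{if } i'=i.$$
Fibres over trivial objects are prescribed by (A4). The axioms follow directly from these formulas, and $N(A\langle *\rangle)=A$.

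Let $\mathrm{Ch}(A;O)$ be the category whose objects are the cells in $NO(A)$ and whose morphisms are the natural transformations with quasi-identity components. By Lemma 2.1 it is functorial in $A$, and its morphisms preserve the colouring of edges. So it is a disjoint union of categories $\mathrm{Ch}(A,\kappa;O)$, indexed by colourings $\kappa$. We have the following universal property.

> **(U)** An operadic functor $A\langle K\rangle\to O$ is the same as a colouring $\kappa$ together with a functor $K\to\mathrm{Ch}(A,\kappa;O)$.

Indeed, these data are its restrictions to the trivial objects and to the component of the edge $(n,1)$. Given a family of cells $X_\bullet(k)$, the value on $((j,a);i,k)$ must be $X_i(k)|_a$, and similarly on morphisms. This formula defines an operadic functor by Lemma 2.1 and (A5).

### Homotopies

For a connected poset $K$, let $O^K$ be the category of functors $K\to O$ that send all morphisms to quasi-identities, with all natural transformations between them. By Lemma 2.1 it is an operadic category with pointwise fibres. By (U),
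$$N(O^K)(A)=\mathrm{OpCat}(A\langle K\rangle,O).$$
A *homotopy* between operadic functors $O'\to O$ is an operadic functor $O'\to O^{[1]}$ with these two ends.

**Lemma 3.3.** *Homotopic operadic functors induce homotopic maps of ∞-operads. The diagonal $O\to O^{[k]}$ is a weak equivalence.*

*Proof.* By the Yoneda lemma, $A\langle[1]\rangle$ is functorial in $A$. Let $\mathrm{Cyl}$ be the colimit-preserving endofunctor of $\mathcal P(\mathbb T)$ with $\mathrm{Cyl}(A)=N(A\langle[1]\rangle)$.

The operadic category $A\langle[1]\rangle$ is free on the objects $((j,a);j-1,1)$, with $\ell((j,a);i,k)=j-i$ and $\ell=0$ on trivial objects. Similarly $A\langle *\rangle$ is free. By Lemma 3.2, the projection $\mathrm{Cyl}\,X\to X$ is a weak equivalence for representable $X$, hence for all $X$. Its two sections therefore become homotopic under $\mathbb L$.

The cells of $N(O^{[1]})$ are functors $A\langle[1]\rangle\to O$. Their nerves assemble to a map $\mathrm{Cyl}\,N(O^{[1]})\to NO$ that restricts to the two evaluations. This proves the first claim.

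Evaluation at $0$ is a retraction of the diagonal. The map $[k]\times[1]\to[k]$, $(t,s)\mapsto ts$, gives a homotopy from the other composite to the identity. ∎

### Removing the orderings

**Lemma 3.4.** *The unit and counit of $\iota_!\dashv\iota^*$ are weak equivalences. Hence $\mathbb L$ induces an equivalence $\mathcal P(\mathbb T)[W^{-1}]\simeq\mathrm{Op}_\infty$.*

*Proof.* Let $A^\natural$ be the category whose objects are the objects of $A\langle *\rangle$ equipped with an arbitrary linear order on their cardinality. Morphisms ignore the orders. It is an operadic category: cardinalities are renumbered using the chosen orders, and fibres carry the induced orders. By inspection $NA^\natural=\iota^*\iota_!A$, and the unit is the nerve of the inclusion $A\langle *\rangle\to A^\natural$.

Both operadic categories are free on the objects $((j,a);j-1)$ with their standard orders. So the unit is a weak equivalence at $A$, by Lemma 3.2. A triangle identity shows that the counit is a weak equivalence at representables. Both adjoints preserve colimits, so the counit is always a weak equivalence. The same triangle identity then gives the claim for the unit. ∎

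## 4. Proof of Theorem A

**Proposition 4.1.** *The functor $\mathbb L$ induces an equivalence $\mathrm{PSh}(\mathbb T)[W^{-1}]\simeq\mathrm{Op}_\infty$.*

*Proof.* Simplicial presheaves present $\mathcal P(\mathbb T)$. By Lemma 3.4 it suffices to compare them with presheaves of sets. Following [JT], for a simplicial presheaf $X$ put $RX=\int^k X_k\times\bar J^k$. This is a presheaf of sets, and $RX=X$ if $X$ is discrete. There are natural maps
$$X\longleftarrow\int^kX_k\times\bar J^k\times\Delta^k\longrightarrow RX,$$
where $\Delta^k$ lies in the simplicial direction.

All three functors of $X$ preserve colimits. They also preserve monomorphisms. This can be checked at each tree, where it follows from the standard fact that a cosimplicial set is Reedy cofibrant if its first two cofaces have empty equaliser.

By Lemma 2.2, both maps are weak equivalences when $X=Y\times\Delta^k$ with $Y$ discrete. Skeletal induction gives the same for all $X$. So $R$ preserves weak equivalences and is inverse to the inclusion after localisation. ∎

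We now construct an operadic category $EX$ from a presheaf of sets $X$.

- Its objects are the elements $\sigma\in X(A)$, for all trees $A$. We put $|\sigma|=A_0$.
- For $\sigma$ of height $n$ and $\tau$ of height $m$, a morphism $\sigma\to\tau$ is a monotone map $\theta\colon[m]\to[n]$ with $\theta(m)=n$ and $\tau=(\theta,1)^*\sigma$. Its cardinality is $A_0\to A_{\theta(0)}$.
- The trivial objects are the elements of height $0$.
- The fibre of $\theta$ at $a\in A_{\theta(0)}$ is the restriction of $\sigma$ along $([0,\theta(0)]\subset[n],\,a)$. On morphisms, the fibre functors restrict monotone maps to these initial segments.

Each object has exactly one map to an object of height $0$, namely to its root edge. Axioms (A1)–(A4) are immediate. Axiom (A5) says that an initial segment of an initial segment is an initial segment.

There is a natural map $\varepsilon\colon NEX\to X$. Take a cell $\sigma_0\to\dots\to\sigma_m$, with $\sigma_t$ of height $n_t$. Let $\lambda(t)\in[n_0]$ be the image of $0\in[n_t]$. Then $\varepsilon$ sends the cell to $(\lambda,1)^*\sigma_0$.

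When $X=NO$, the map $\varepsilon$ is the nerve of the natural operadic functor
$$\pi\colon ENO\to O,\qquad (X_0\to\dots\to X_n)\mapsto X_0,$$
which sends $\theta$ to $X_0\to X_{\theta(0)}$.

**Proposition 4.2.** *The map $\varepsilon$ is a weak equivalence for every $X$.*

*Proof.* Let $1$ be the terminal presheaf. A cell of $NEX$ is determined by its image $\beta$ in $NE1$ and by its first object. Thus
$$NEX(B)=\coprod_{\beta\in NE1(B)}X(A_\beta),$$
where the tree $A_\beta$ is the first object of $\beta$. On each summand, the presheaf operators and $\varepsilon$ are restrictions along maps of $\mathbb T$ that do not depend on $X$. So the same formulas extend $NE$ to a colimit-preserving endofunctor of $\mathcal P(\mathbb T)$, and extend $\varepsilon$ to it. It therefore suffices to treat $X=A=N(A\langle *\rangle)$.

The objects of $EA$ are the pairs $(\theta\colon[m]\to[n],\,a)$. The functor $\pi$ remembers only $\theta(0)$ and the edge $(\theta(m),a)$. It has an operadic section $s$ that picks out the inclusions of intervals:
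$$s\pi(\theta,a)=\big([\theta(0),\theta(m)]\subset[n],\,a\big).$$
Regarded as a map onto a subset of this interval, $\theta$ defines a morphism
$$\alpha_{(\theta,a)}\colon s\pi(\theta,a)\to(\theta,a).$$
It preserves the bottom element, so it is a quasi-identity.

Let $\psi\colon(\theta,a)\to(\theta\psi,a)$ be a morphism. Both ways around the naturality square of $\alpha$ are given by $\theta\psi$. Each fibre of this square is the restriction $[0,\psi(0)]\to[\theta(0),\theta\psi(0)]$ of $\theta$, which is the component of $\alpha$ at the corresponding fibre of $\psi$. So $\alpha$ is a homotopy from $s\pi$ to the identity. By Lemma 3.3, $\pi$ is a weak equivalence. ∎

It follows that $E$ preserves weak equivalences, and that $\varepsilon$ and $\pi$ make $N$ and $E$ inverse after localisation. Together with Proposition 4.1, this proves Theorem A. ∎

## 5. Attaching cells

Fix a tree $A$ and a finite poset $K$. Put $H=K\times[1]$, identify $K$ with $K\times\{0\}$, and write $\bar k=(k,1)$. Let $C=H\cup\{c\}$, where the only new relations are $c<\bar k$ for all $k$. Thus $C$ is a cone on $K$ with collar $H$.

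**Proposition 5.1.** *The functor $\mathbb L$ takes every pushout square in $\mathrm{OpCat}$ of the form*
$$\begin{array}{ccc}A\langle K\rangle&\xrightarrow{\ g\ }&O\\ \downarrow&&\ \downarrow{\scriptstyle p}\\ A\langle C\rangle&\xrightarrow{\ \bar g\ }&Q\end{array}$$
*to a pushout of ∞-operads.*

We avoid computing $Q$. Instead we construct an explicit operadic category $O'$ that has $Q$ as a retract, and show that $O'$ is a homotopy pushout. Write $g_e$ and $\bar g_e$ for the restrictions to the component of an edge $e$.

### Step 1. Patches

Patches index all the copies of the new cell that taking fibres might require. A *patch* $\xi$ consists of:

- an integer $j\geq 0$ and a functor $G\colon D_j(K)\to O$, whose *base* $F=G(*)$ has cardinality $0$ or $1$;
- a functor $\bar G\colon D_j(C)\to Q$ extending $pG$;
- if $|F|=1$, an edge $e$ of level $j$ such that $G|_1=g_e$ and $\bar G|_1=\bar g_e$, the fibres being taken over $F$ and $pF$.

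Given a morphism $F\to X$ in $O$ and $x\in|X|$, put $\xi|_x=(j,G|_x,\bar G|_x)$, keeping the edge $e$ if $F|_x$ has cardinality $1$. By (A5) in $O$ and $Q$, this is a patch. For the same reason
$$(\xi|_x)|_y=\xi|_y\qquad\text{for } F\to Y\to X \text{ and } y\mapsto x.\tag{1}$$

Each edge gives a *standard patch* $\xi_e=(j,g_e,\bar g_e,e)$. By (A4), every patch with trivial base is standard.

### Step 2. The category $O'$

Let $O'$ be the category obtained from $O$ by attaching a copy of $D_j(C)$ along $G$ for every patch $\xi$. Write $\hat\xi\colon D_j(C)\to O'$ for that copy. The standard patches give a functor $\hat g\colon A\langle C\rangle\to O'$ extending $g$. The functors $p$ and $\bar G$ give a functor $p'\colon O'\to Q$ with $p'\hat g=\bar g$.

Call the objects and morphisms of $O$ *old*. The *new* objects are $z=\hat\xi(i,v)$ with $v\in C\setminus K$. Call $z$ *far* if $v=c$.

Every new object has an *exit* morphism $z\to z^+:=F$. If $v=\bar k$, it also has an *entry* morphism $z^-:=G(i,k)\to z$. For old $X$, put $X^\pm=X$, with identity entry and exit.

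The morphisms of $O'$ are of two disjoint kinds.

- *Internal* morphisms are the $\hat\xi(s\le t)$ between new objects.
- *External* morphisms are the composites $Y\to Y^+\xrightarrow{h}Z^-\to Z$, where $Z$ is not far and $h$ is old. The morphism $h$ is uniquely determined.

To verify this description, compose such morphisms by the rules
$$\text{exit}\circ\text{entry}=G((i,k)\le *),\qquad \text{exit}\circ\text{internal}=\text{exit},$$
$$\text{internal}\circ\text{entry}=\text{entry}\circ G((i,k)\le(i',k')).$$
Functoriality of $G$ makes this composition associative. These rules are exactly the conditions for the $\hat\xi$ to be functors, so the resulting category has the required universal property.

In particular, entries are monic, and the trivial objects of $O$ remain terminal in their components. Every morphism into a far object is internal and has a far source.

We can also read off the slices of $O'$.

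**(S1)** For old $X$, the category $O'/X$ is obtained from $O/X$ by the same construction, with one copy of $D_j(C)$ for each pair $(\xi,\,F\to X)$.

**(S2)** Let $z=\hat\xi(t)$ be new. If $z$ is far, then $O'/z=D_j(C)/t$. If $t=(i,\bar k)$, then $O'/z$ is the pushout of categories
$$O'/z^-\longleftarrow D_j(K)/(i,k)\longrightarrow D_j(C)/t .$$

For the last assertion, the external morphisms into $z$ form a full subcategory isomorphic to $O'/z^-$. It receives no maps from the internal ones. A map from an external one to an internal one $z'\to z$ factors uniquely through the entry of $z'$.

### Step 3. Fibres

Define cardinalities in $O'$ through $p'$. For old $X$, use (S1) to extend the fibre functors of $O$ by
$$\hat\xi|_x=\widehat{\xi|_x}.\tag{2}$$

For a patch $\xi$ with edge $e$, an object $t\in D_j(C)$ and $x\in|\hat\xi(t)|$, consider the identity
$$\hat\xi(s)|_x=\hat g\big((e;s)|_x\big)\qquad\text{as functors of } s\le t.\tag{3}$$
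For $t=*$ it follows from (2), since $\xi|_1=\xi_e$. For the other $t\in D_j(K)$ it follows from (A5) in $O$:
$$G(s)|_x=(G(s)|_1)|_x=g\big((e;s)|_x\big).$$

Now let $z=\hat\xi(t)$ be new and let $x\in|z|$. Then $|F|=1$, so $\xi$ has an edge. Use (S2) to define the fibre functor of $z$ at $x$. On $D_j(C)/t$ it is given by (3). On $O'/z^-$, when present, it is the fibre functor of $z^-$. The two prescriptions agree on the overlap, by (3) at $(i,k)$. Thus (3) holds for all $t$. Applied to standard patches, it says that $\hat g$ commutes with fibre functors.

The functor $p'$ also commutes with fibre functors. Over old objects this follows from (2). On $D_j(C)/t$ it follows from
$$\bar G(s)|_x=(\bar G(s)|_1)|_x=\bar g\big((e;s)|_x\big).$$
In particular, $p'$ takes entries to quasi-identities. Lemma 2.1 in $Q$ then gives the claim on $O'/z^-$.

This proves (A3). Axiom (A1) is clear, (A2) follows from (3), and (A4) follows from (2).

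### Step 4. Axiom (A5)

We first check (A5) for four kinds of morphism $f\colon Y\to X$.

*Old morphisms.* Use (S1) for $Y$. On $O/Y$ the axiom holds in $O$. On the attached copies it follows from (1) and (2).

*Entries.* Here $Y|_x$ is trivial. The axiom follows from (A4) and the definition of the fibre functors of $X$.

*Exits and internal morphisms.* Write $f=\hat\xi(t\le t')$ with $Y=\hat\xi(t)$ new, and use (S2). On $D_j(C)/t$, the axiom follows from (3) and from (A5) in $A\langle C\rangle$. On $O'/Y^-$, the fibre functors of $Y$ and $X$ are those of $Y^-$ and $X^-$. Moreover, $Y^-|_x\to Y|_x$ is an entry or an identity, so the fibre functors of $Y|_x$ restrict to those of $Y^-|_x$. The axiom therefore reduces to (A5) for the old morphism $Y^-\to X^-$.

By (2) and (3), the class of morphisms of these four kinds is closed under fibre functors. Every morphism is a composite of members of this class, and we induct on the length of the composite.

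Let $f\colon Y\to X$ be in the class, let $f'\colon X\to X'$ satisfy (A5), and let $y\mapsto x\mapsto x'$. Applying (A5) to $f$, $f'$ and $f|_{x'}$ in turn gives
$$Z|_y=(Z|_x)|_y=((Z|_{x'})|_x)|_y=(Z|_{x'})|_y .$$
This is (A5) for $f'f$.

So $O'$ is an operadic category, and the functors $O\to O'$, $\hat g$ and $p'$ are operadic.

### Step 5. The collar

Let $O_1\subset O'$ be the full subcategory of objects that are not far. By (2) and (3), it is closed under fibres.

The entries $\alpha_Y\colon Y^-\to Y$ form a natural transformation from a retraction $O_1\to O$ to the identity of $O_1$. They are quasi-identities. For $Y\to X$ in $O_1$ we have $\alpha_Y|_x=\alpha_{Y|_x}$. This is clear for old $Y$, and for new $Y$ it follows from (2) or (3), according as the morphism is external or internal.

Since entries are monic, compatibility with fibres of morphisms follows. Hence $\alpha$ is a homotopy, and $O\to O_1$ is a weak equivalence by Lemma 3.3. In the same way, the retraction $H\to K$ shows that $A\langle K\rangle\to A\langle H\rangle$ is a weak equivalence.

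### Step 6. The far objects

The cells of $N(A\langle C\rangle)$ outside $N(A\langle H\rangle)$ are those beginning with some $(e;i,c)$. The functor $\hat g$ maps them injectively to cells outside $NO_1$. Hence
$$M=NO_1\sqcup_{N(A\langle H\rangle)}N(A\langle C\rangle)$$
is a subpresheaf of $NO'$. We claim that its inclusion is inner anodyne.

A cell outside $NO_1$ begins with a far object. It is uniquely of the form
$$z_0\to\dots\to z_r\to Y_0\to\dots\to Y_q,$$
where the first $r$ morphisms are internal to one patch $\xi$, and $z_r\to Y_0$ is external. The objects $Y_t$ lie in $O_1$. The morphism $z_r\to Y_0$ is the exit followed by a unique morphism $h\colon F\to Y_0$.

Call the cell *rooted* if $h$ is an identity. This property is unaffected by adding or removing degeneracies. The cell lies in $M$ exactly when $h$ and all later morphisms are identities, since then $F$ is trivial and $\xi$ is standard.

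Take as upper cells the nondegenerate rooted cells outside $M$. They have $q\ge1$. The inner face $d_{r+1}$, which deletes $F$, is a bijection from them to the nondegenerate cells outside $NO_1$ that are not rooted. Its inverse inserts $F$.

Every other face of an upper cell lies in $NO_1$ or is rooted. This is clear for the faces that only delete an object. For a top face, the chain $z_0\to\dots\to z_r\to F$ lies over $Y_{q-1}$ through the old object $Y_{q-1}^-$. By (2), its fibre is the corresponding chain in the patch $\xi|_x$, again ending with the exit. So the top face is rooted.

Lemma 3.1, with dimension as rank, proves the claim.

### Step 7. Conclusion

Let $\Pi$ be the pushout of $\mathbb LO\leftarrow\mathbb L(A\langle K\rangle)\to\mathbb L(A\langle C\rangle)$. Steps 5 and 6 show that $\Pi\to\mathbb LO'$ is an equivalence.

The universal property of $Q$ gives $s\colon Q\to O'$ with $p's=\mathrm{id}$, and this equivalence factors as
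$$\Pi\to\mathbb LQ\xrightarrow{\ \mathbb Ls\ }\mathbb LO'.$$
So $\mathbb Ls$ has both a left and a right inverse. It is therefore an equivalence, and so is $\Pi\to\mathbb LQ$. This proves Proposition 5.1. ∎

## 6. Proofs of Theorem B and Corollary D

We use the following form of Smith's theorem [HTT, Proposition A.2.6.13; A.2.6.15 in later versions]. Let $I$ be a set and $W$ a class of maps in a locally presentable category. Suppose that:

1. $W$ contains the isomorphisms, satisfies two-out-of-three, is closed under filtered colimits, and is generated under filtered colimits by a set;
2. $W$ is stable under pushout along any pushout of a map in $I$;
3. every map with the right lifting property against $I$ is in $W$.

Then there is a left proper combinatorial model structure with weak equivalences $W$ and generating cofibrations $I$.

For $m\ge0$, let $C_m$ be the poset of nonempty chains of nonempty subsets of $[m]$, ordered by inclusion. Let $K_m\subset C_m$ consist of the chains not containing $[m]$. This pair has the form used in Section 5, with $\bar k=k\cup\{[m]\}$ and $c=\{[m]\}$. Its nerve is $\mathrm{Sd}^2\partial\Delta^m\subset\mathrm{Sd}^2\Delta^m$. Put
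$$I=\{\emptyset\to\eta\langle *\rangle\}\ \cup\ \{A\langle K_m\rangle\to A\langle C_m\rangle : A\in\mathbb T,\ m\ge0\}.$$

**Condition 1.** The functor $\mathbb L\colon\mathrm{OpCat}\to\mathrm{Op}_\infty$ preserves filtered colimits, because $N$ does. So $W$ is closed under them, and is accessible by [HTT, 5.4.6.6]. The other requirements are clear.

**Condition 2.** The functor $\mathbb L$ preserves every pushout of a map in $I$. For the first map this holds because $N$ preserves disjoint unions. For the others it is Proposition 5.1. The condition follows by pasting pushouts.

**Condition 3.** Let $f\colon O\to O''$ have the right lifting property. Then it is surjective on trivial objects. By (U), each functor
$$\mathrm{Ch}(A,\kappa;O)\to\mathrm{Ch}(A,f\kappa;O'')$$
lifts against all $K_m\to C_m$. So $\mathrm{Ex}^2$ of its nerve is a trivial Kan fibration, and its nerve is a weak homotopy equivalence.

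Let $\mathbf NO$ be the simplicial presheaf sending $A$ to the nerve of $\mathrm{Ch}(A;O)$. In degree $k$ it is $N(O^{[k]})$. By Lemma 3.3, $NO\to\mathbf NO$ is a weak equivalence.

Let $\mathrm{Col}\,O$ be the presheaf of colourings of edges by trivial objects of $O$. We have shown that
$$\mathbf NO\longrightarrow Y:=\mathbf NO''\times_{\mathrm{Col}\,O''}\mathrm{Col}\,O$$
is an objectwise equivalence. It remains to treat the projection $Y\to\mathbf NO''$.

A section $s$ of $f$ on trivial objects gives a section of this projection. An element of $\bar J(A)$ labels each level of $A$ by $0$ or $1$. Define $Y\times\bar J\to Y$ by applying $sf$ to the colours on the levels labelled $1$. This is a $\bar J$-homotopy from the identity to the composite $Y\to\mathbf NO''\to Y$. By Lemma 2.2 the projection is a weak equivalence. Hence $f\in W$.

So the model structure exists, and by Theorem A it presents $\mathrm{Op}_\infty$. Combinatorial model categories that present equivalent ∞-categories are connected by a zigzag of Quillen equivalences ([D]; [HTT, A.3.7.7]). This proves Theorem B. ∎

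*Proof of Corollary D.* For any operadic category $B$, the slice $\mathrm{OpCat}/B$ inherits a model structure. The constructions of Section 4 work over $NB$, using $\pi\colon ENB\to B$ and $R(NB)=NB$. They give
$$(\mathrm{OpCat}/B)[W^{-1}]\simeq(\mathcal P(\mathbb T)/NB)[W^{-1}].$$

The category $\mathbb T$ is equivalent to the category of elements of the presheaf on $\mathbb T_\Sigma$ of levelwise linear orders. Hence $\mathcal P(\mathbb T)/NB\simeq\mathcal P(\mathbb T_\Sigma)/\iota_!NB$. If $\iota_!NB$ is already local, the localisation is therefore $\mathrm{Op}_\infty/\mathbb LB$.

For $B=\eta\langle *\rangle$, the slice is the category of unary operadic categories. Here $\iota_!NB=\eta$ is local, and $\mathrm{Op}_\infty/\eta\simeq\mathrm{Cat}_\infty$.

For $B=\Delta_+$, an element of $\iota_!NB(A)$ is an ordering of the levels of $A$ that makes all its maps monotone. Equivalently, it is an ordering of the inputs of each vertex. So $\iota_!NB$ is the nerve of the associative operad $\mathrm{Ass}$, which is local. Finally, $\mathrm{Op}_\infty/\mathrm{Ass}$ is the ∞-category of non-symmetric ∞-operads. ∎

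## 7. Proof of Theorem C

Recall from [BM] that an *$O$-operad* $P$ in sets consists of sets $P(X)$, units $1\in P(u)$ for trivial $u$, and maps
$$\mu_f\colon P(X)\times\prod_{x\in|X|}P(Y|_x)\to P(Y)\qquad(f\colon Y\to X).$$
They satisfy $\mu_{\mathrm{id}}(p;1,\dots,1)=p$, $\ \mu_{Y\to u}(1;p)=p$, and
$$\mu_g\big(\mu_f(p;q_x);r_y\big)=\mu_{fg}\big(p;\mu_{g|_x}(q_x;r_y)\big).$$

Its Grothendieck construction $\int P$ is an operadic category over $O$, with objects $(X,p)$ for $p\in P(X)$. A morphism $(Y,q)\to(X,p)$ is a pair $(f,(q_x))$ with $\mu_f(p;q_x)=q$, and its fibres are the $(Y|_x,q_x)$. Hence the fibre of $N\int P\to NO$ over a cell $X_\bullet$ is
$$\prod_{j\ge1}\ \prod_{a\in|X_j|}P(X_{j-1}|_a).\tag{4}$$

**Lemma 7.1.** *Let $P$ be the free $O$-operad on a collection of sets $S(X)$. Then $\int P$ is free on $S$ in the sense of Section 3.*

*Proof.* Define sets of terms $P(Y)$ inductively. There is a term $1\in P(u)$ for each trivial $u$. There is a term $s\circ_f(t_x)\in P(Y)$ for each $f\colon Y\to X$, each $s\in S(X)$ and each family of terms $t_x\in P(Y|_x)$. Define composition recursively by
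$$\mu(1;r)=r,\qquad \mu_g\big(s\circ_f(t_x);r_y\big)=s\circ_{fg}\big(\mu_{g|_x}(t_x;r_y)\big).$$
This is well typed by (A5). Associativity and the remaining unit law follow by induction on the first argument, using (A4) for the base case and (A5) for the step.

Identify $s$ with $s\circ_{\mathrm{id}}(1,\dots,1)$. Then $\mu_f(s;t_x)=s\circ_f(t_x)$, so evaluation of terms shows that $P$ is the free operad. The same formula shows that every term other than $1$ has exactly one morphism to a generator in $\int P$.

Let $\ell$ count the generators occurring in a term. It is additive under composition and vanishes only on units. This gives the other two conditions. ∎

Symmetric operads with a fixed set of colours are the operads over the operadic category $\mathrm{Bq}$ of coloured corollas, called bouquets in [BM, P]. Taking the trivial objects of $O$ as colours gives a canonical operadic functor $O\to\mathrm{Bq}$. *Symmetrisation*, written $\mathrm{sym}$, is the left adjoint to restriction along it.

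For a symmetric operad $R$ in sets or simplicial sets, let $N_\Sigma R\in\mathcal P(\mathbb T_\Sigma)$ be its usual nerve, which labels edges by colours and vertices by operations. Its localisation is the ∞-operad presented by $R$. By (4), $N\int R=\iota^*N_\Sigma R$, with $\int$ taken degreewise in the simplicial case.

*Proof of Theorem C(1).* The unit of the adjunction gives a natural operadic functor $\int P\to\int\mathrm{sym}P$. If $P$ is free, then $\mathrm{sym}P$ is free on the same generators. Lemmas 7.1 and 3.2 then show that this functor is a weak equivalence. The same follows for retracts of free operads.

For $P$ as in the theorem we obtain
$$NO\longleftarrow\operatorname*{colim}_{[k]\in\Delta^{\mathrm{op}}}N{\textstyle\int}P_k\longrightarrow\iota^*N_\Sigma(\mathrm{sym}P).$$
The right map is a colimit of weak equivalences. The left map is an objectwise equivalence, because its fibres (4) are contractible. Lemma 3.4 finishes the proof. ∎

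Such a $P$ always exists: take the simplicial resolution of the terminal $O$-operad by the free-operad comonad.

**Definition 7.2.** A *homotopy-coherent $O$-operad* is an object $Z\to NO$ of $\mathcal P(\mathbb T)/NO$ with the following property. For every cell $\sigma$, restriction gives an equivalence from the fibre $Z_\sigma$ to the product of the fibres over the corollas of $\sigma$. In particular, fibres over $0$-cells are contractible.

Write $\mathrm{Seg}(O)$ for the full subcategory of these objects. Write $Z(X)$ for the fibre over the $1$-cell $X\to u$.

*Proof of Theorem C(2).* The ∞-category $\mathrm{Seg}(O)$ is the localisation of $\mathcal P(\mathbb T)/NO$ at the maps $\emptyset\to\eta$ and the Segal core inclusions over $NO$. So it is presentable. It is closed under sifted colimits, since these commute with finite products. The evaluations $Z\mapsto Z(X)$ preserve sifted colimits and are jointly conservative. By (4), $N\int P$ lies in $\mathrm{Seg}(O)$ for every simplicial $O$-operad $P$.

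Let $\mathcal A$ be the category of finitely generated free $O$-operads in sets. Suppose $P\in\mathcal A$ has generators at the objects $X_1,\dots,X_r$. Lemmas 7.1, 3.2 and 2.2 give
$$\mathrm{Map}_{NO}\big(N{\textstyle\int}P,\,Z\big)\simeq Z(X_1)\times\dots\times Z(X_r)\qquad(Z\in\mathrm{Seg}(O)).$$
Hence $N\int\colon\mathcal A\to\mathrm{Seg}(O)$ is fully faithful, preserves finite coproducts, and takes values in compact projective objects.

Let $\mathcal P_\Sigma(\mathcal A)$ be the ∞-category of functors from $\mathcal A^{\mathrm{op}}$ to spaces that preserve finite products. By [HTT, 5.5.8.15 and 5.5.8.22], $N\int$ extends to a fully faithful colimit-preserving functor $\mathcal P_\Sigma(\mathcal A)\to\mathrm{Seg}(O)$. Its right adjoint is conservative, so it is an equivalence.

By the Badzioch–Bergner rigidification theorem [HTT, 5.5.9.3], $\mathcal P_\Sigma(\mathcal A)$ is presented by the strictly product-preserving functors $\mathcal A^{\mathrm{op}}\to\mathrm{sSet}$, with objectwise weak equivalences. These are the simplicial $O$-operads. The displayed formula identifies the resulting equivalence with $P\mapsto N\int P$. ∎

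## References

- [ACP] K. Arakawa, V. Carmona, F. Pratali, *Relative operads model ∞-operads*, arXiv:2512.16374.
- [Bar] C. Barwick, *From operator categories to higher operads*, Geom. Topol. 22 (2018).
- [BK] C. Barwick, D. Kan, *Relative categories: another model for the homotopy theory of homotopy theories*, Indag. Math. 23 (2012).
- [Bat] M. Batanin, *Symmetrisation of n-operads and compactification of real configuration spaces*, Adv. Math. 211 (2007).
- [BKW] M. Batanin, J. Kock, M. Weber, *Operadic categories as (pseudo)-simplicial groupoids*, arXiv:2606.15671.
- [BM] M. Batanin, M. Markl, *Operadic categories and duoidal Deligne's conjecture*, Adv. Math. 285 (2015).
- [BM2] M. Batanin, M. Markl, *Operadic categories as a natural environment for Koszul duality*, Compositionality 5 (2023).
- [CHH] H. Chu, R. Haugseng, G. Heuts, *Two models for the homotopy theory of ∞-operads*, J. Topol. 11 (2018).
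- [CM] D.-C. Cisinski, I. Moerdijk, *Dendroidal Segal spaces and ∞-operads* and *Dendroidal sets and simplicial operads*, J. Topol. 6 (2013).
- [D] D. Dugger, *Combinatorial model categories have presentations*, Adv. Math. 164 (2001).
- [GKW] R. Garner, J. Kock, M. Weber, *Operadic categories and décalage*, Adv. Math. 377 (2021).
- [H] P. Hackney, *Operadic categories and 2-Segal sets*, arXiv:2312.00756.
- [HTT] J. Lurie, *Higher Topos Theory*, Ann. of Math. Stud. 170 (2009).
- [I] L. Illusie, *Complexe cotangent et déformations II*, Lecture Notes in Math. 283 (1972).
- [JT] A. Joyal, M. Tierney, *Quasi-categories vs Segal spaces*, Contemp. Math. 431 (2007).
- [La] S. Lack, *Operadic categories and their skew monoidal categories of collections*, High. Struct. 2 (2018).
- [M] S. Moss, *Another approach to the Kan–Quillen model structure*, J. Homotopy Relat. Struct. 15 (2020).
- [P] D. Pavlova, *Boardman–Vogt tensor product and wreath product of operadic categories*, arXiv:2601.03985.
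- [R] C. Rezk, *A model for the homotopy theory of homotopy theory*, Trans. Amer. Math. Soc. 353 (2001).
- [T] R. Thomason, *Cat as a closed model category*, Cahiers Topologie Géom. Différentielle 21 (1980).
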